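\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\stimes}{\mathbin{\widetilde\otimes}}

\begin{document}

\title{Sharp Rates in the Central Limit Theorem for the Euler--Poincar\'e Characteristic of Random Spherical Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting law, at every threshold $u$, of the Euler--Poincar\'e characteristic of the excursion sets of Gaussian spherical harmonics of degree $\ell\to\infty$. For $u\notin\{0,\pm1\}$ we replace the known bound $O(\sqrt{\log\ell/\ell})$ on the Wasserstein distance to the Gaussian law by the asymptotic formula $(c(u)+o(1))\ell^{-1/2}$, with $c(u)$ explicit. At the three remaining levels the second Wiener chaos no longer dominates. For $u=\pm1$ we prove a Central Limit Theorem with variance of order $\ell^2\log\ell$ and exact rate $(\log\ell)^{-3/2}$. For $u=0$ the characteristic is deterministic when $\ell$ is odd; when $\ell$ is even it has variance of order $\ell^2$ and is asymptotically Gaussian with a polynomial rate. The best rate that holds locally uniformly in $u$ is $(\log \ell)^{-1/2}$. The proofs start from a closed formula for all chaotic components.
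\end{abstract}

\begin{itemize}
\item \textbf{AMS Classification}: 60G60, 60F05, 60H07, 53C65, 33C55.
\item \textbf{Keywords and Phrases}: Euler--Poincar\'e Characteristic, Spherical Harmonics, Wiener Chaos, Edgeworth Expansion, Berry's Cancellation Phenomenon.
\end{itemize}

\section{Introduction}

The Euler--Poincar\'e characteristic $\chi$ is a topological invariant which can be computed from local data, and this makes it unusually tractable for the excursion sets of Gaussian fields. Its mean is given by the Gaussian Kinematic Formula \cite{AT}. This paper is about its fluctuations for random eigenfunctions on the sphere.

For $\ell\ge2$, let $f=f_\ell$ be the centred Gaussian field on $\Sp$ with covariance $\E[f(x)f(y)]=P_\ell(x\cdot y)$, where $P_\ell$ is the Legendre polynomial. Then $\Delta f=-\lambda f$ with $\lambda=\lambda_\ell=\ell(\ell+1)$. Set
\[
\chi_\ell(u)=\chi(\{f_\ell\ge u\}),\qquad \sigma_\ell^2(u)=\Var[\chi_\ell(u)],\qquad
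\widetilde\chi_\ell(u)=\frac{\chi_\ell(u)-\E\chi_\ell(u)}{\sigma_\ell(u)} .
\]
We denote by $Z$ a standard Gaussian variable, by $\phi$ its density, and by $H_q$ the monic Hermite polynomials. The Wasserstein distance is $d_W(X,Z)=\sup_{h\in \mathrm{Lip}(1)}|\E h(X)-\E h(Z)|$.

Cammarota, Marinucci and Wigman \cite{CMW} showed that $\ell^{-3}\sigma^2_\ell(u)\to\frac14(u^3-u)^2\phi(u)^2$. Cammarota and Marinucci \cite{CM} traced this term to the second Wiener chaos and deduced that
\begin{equation}\label{old}
d_W(\widetilde\chi_\ell(u),Z)=O\big(\sqrt{\log\ell/\ell}\,\big),\qquad u\notin\{0,\pm1\},
\end{equation}
under a non-degeneracy condition on the field. This leaves open the true speed of convergence, and the behaviour at the levels $0,\pm1$ where the leading term of the variance vanishes. We address both questions, with no non-degeneracy assumption.

\subsection{Main Results}

Write $F[q]$ for the projection of $F$ on the $q$-th Wiener chaos. Let $\nu$ be the uniform probability measure on $\Sp$, let $L_k$ be the Laguerre polynomials, and put
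\[
S=\frac{|\nabla f|^2}{\lambda},\qquad h_{j,k}=\int_{\Sp}H_j(f)L_k(S)\,d\nu ,
\]
\[
\alpha_0=2,\quad \alpha_k=-\frac1k\ \ (k\ge1),\qquad \beta_0=1,\quad\beta_1=-2,\quad\beta_k=\frac1{k(k-1)}\ \ (k\ge2).
\]

\begin{theorem}\label{thm1}
a) For all $\ell\ge2$, $u\in\R$ and $q\ge1$,
\begin{equation}\label{chaos}
\chi_\ell(u)[q]=\lambda\phi(u)\sum_{j+2k=q}\frac{\alpha_k\,uH_j(u)-\beta_kH_{j+1}(u)}{j!}\,h_{j,k}+\frac{2H_{q-1}(u)\phi(u)}{q!}\,h_{q,0}.
\end{equation}
b) Uniformly for $u$ in compact sets,
\begin{equation}\label{var}
\sigma_\ell^2(u)=u^2\phi(u)^2\left\{\frac{(u^2-1)^2}{4}\,\ell^3+\frac{(u^4-6u^2-1)^2}{16\pi^2}\,\ell^2\log\ell\right\}+O(\ell^2).
\end{equation}
c) For odd $\ell$, $\chi_\ell(0)=1$ almost surely. Along even $\ell$, the ratio $\sigma_\ell^2(0)/\ell^2$ has a finite limit, which is at least $\sqrt3/(2\pi^2)$.
\end{theorem}

The exact rates will come from one-term Edgeworth expansions. For $\kappa\in\R$ define
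\[
\mathcal D(X;\kappa)=\sup_{h\in\mathrm{Lip}(1)}\Big|\E h(X)-\E h(Z)-\frac\kappa6\,\E[H_3(Z)h(Z)]\Big| .
\]
Since $\E[H_3(Z)h(Z)]=\E[H_2(Z)h'(Z)]$ and $\E|H_2(Z)|=4\phi(1)$, we have
\begin{equation}\label{DW}
\big|d_W(X,Z)-\tfrac23\phi(1)|\kappa|\big|\le\mathcal D(X;\kappa),\qquad
|\mathcal D(X;\kappa)-\mathcal D(X';\kappa')|\le\E|X-X'|+|\kappa-\kappa'| .
\end{equation}
We also need the following constant, a convergent series of positive terms:
\[
\Sigma=\sum_{j\ge0}(4j+1)\,b_j^6\left(\frac{6j^2+3j-1}{2j^2+j-1}\right)^3,\qquad b_j=4^{-j}\binom{2j}{j}.
\]

\begin{theorem}\label{thm2}
Fix $u\in\R$ and let $\delta=1/500$. The following hold as $\ell\to\infty$.

a) If $u\notin\{0,\pm1\}$, then $\mathcal D(\widetilde\chi_\ell(u);\kappa_\ell)=O(\ell^{-1/2-\delta})$ with
$\kappa_\ell=\operatorname{sgn}(u)\frac{3u^4-14u^2+5}{2|u^2-1|}\,\ell^{-1/2}$. Hence
\[
d_W(\widetilde\chi_\ell(u),Z)=\frac{|3u^4-14u^2+5|}{3\sqrt{2\pi e}\,|u^2-1|}\,\frac1{\sqrt\ell}+O(\ell^{-1/2-\delta}).
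\]

b) If $u=\pm1$, then $\mathcal D(\widetilde\chi_\ell(u);\kappa_\ell)=O((\log\ell)^{-2})$ with $\kappa_\ell=-u\frac{\pi^3\Sigma}{27}(\log\ell)^{-3/2}$. Hence
\[
d_W(\widetilde\chi_\ell(\pm1),Z)=\frac{2\pi^3\Sigma}{81\sqrt{2\pi e}}\,\frac1{(\log\ell)^{3/2}}+O\big((\log\ell)^{-2}\big).
\]

c) Along even $\ell$, $d_W(\widetilde\chi_\ell(0),Z)=O(\ell^{-\delta})$.
\end{theorem}

Our last result gives the optimal rate when the threshold may vary with $\ell$.

\begin{theorem}\label{thm3}
Let $J$ be a compact interval, and restrict $\ell$ to even values if $0\in J$. Then
\[
\sup_{u\in J}d_W(\widetilde\chi_\ell(u),Z)=O\big((\log\ell)^{-1/2}\big).
\]
For $u_\ell=1+\sqrt{\log\ell/\ell}$, the distance $d_W(\widetilde\chi_\ell(u_\ell),Z)$ is of exact order $(\log\ell)^{-1/2}$.
\end{theorem}

\subsection{Discussion}

\subsubsection{Earlier results}

To our knowledge, (\ref{old}) was the best available bound, and no limit theorem was known at $u=0,\pm1$. The survey \cite{Vi} records the cancellation at these three levels and lists the case $u=0$ as open. In the preprint version of \cite{CM}, the bound (\ref{old}) is stated uniformly over $u\ne0$. Its proof requires the leading term of the variance to be non-zero, and Theorem \ref{thm2} b) shows that the bound does fail at $u=\pm1$. The leading part of (\ref{chaos}) for $q=2$ is the reduction principle of \cite{CM}, which was rederived by integration by parts in \cite{Vi}.

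Among related functionals, the excursion area at non-zero levels satisfies a Wasserstein bound $O(\ell^{-1/2})$ \cite{MR}, and the nodal length satisfies a bound $O((\log\ell)^{-1/2})$ \cite{MRW}. The nodal length, like $\chi_\ell(\pm1)$, is dominated by the fourth chaos. The closest analogue of $\chi_\ell(0)$ is the defect, whose Central Limit Theorem is proved in \cite{MW,Ro} by truncating the chaos expansion, without a polynomial rate. For Euclidean random waves, see \cite{Ga,Gr}. Second-chaos cancellations for waves of fixed norm are studied in \cite{GMPPS}, where representation theory also plays a role.

\subsubsection{Origin of the tools}

Averaging the Gauss--Bonnet formula over levels is an idea of Bierm\'e and Desolneux \cite{BD}. Rotational symmetry in the gradient is used to shorten chaos expansions in \cite{ST}. Our treatment of chaotic tails by near and far cells follows \cite{EL}, and the use of polynomial approximation and B\'ezout's theorem to count zeros is standard. The probabilistic tools are the Malliavin--Stein method \cite{NP} and its Edgeworth refinement \cite{NPex}, second-order Poincar\'e inequalities \cite{Ch,NPR}, and Pisier's inequality \cite{Pi}, which we iterate in the spirit of \cite{HP}. The new ingredients are formula (\ref{chaos}), the exact spectrum of the fourth-order kernel, and a power-saving estimate for the whole tail of the expansion.

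\subsection{Some comments and conjectures}

We have not optimised $\delta$, and we do not obtain the exact rate at five levels. At the four roots of $3u^4-14u^2+5$, Theorem \ref{thm2} a) gives only the upper bound $O(\ell^{-1/2-\delta})$. At $u=0$ the rate cannot be faster than $\ell^{-1}$, because $\chi_\ell(0)$ is integer valued with standard deviation of order $\ell$. We conjecture that $\ell^{-1}$ is the true order there, up to logarithmic factors.

\subsection{Plan of the paper}

Section \ref{sec2} fixes the notation. Section \ref{sec3} computes the chaotic projections and states three Propositions about them, from which Section \ref{sec4} deduces the variance and limit theorems. The Propositions are proved in the Appendices.

\section{Background and Notation}\label{sec2}

We fix $u_0$ and assume $|u|\le u_0$. The constants $c,C>0$ may depend on $u_0$ but not on $\ell$. We write $\|\cdot\|_p$ for Gaussian $L^p$ norms, $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $O_2(t)$ for a random variable with $L^2$ norm at most $Ct$.

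\subsection{The field and its derivatives}

Let $V$ be the space of real spherical harmonics of degree $\ell$. It has dimension $N=2\ell+1$, and we give it the scalar product $\langle v,w\rangle=N\int vw\,d\nu$. Then $f$ is a standard Gaussian vector in $V$, and $v(x)=\langle v,e_x\rangle$ with $e_x(y)=P_\ell(x\cdot y)$.

Choose a measurable orthonormal frame on $\Sp$, and denote covariant derivatives by subscripts. By the one-point covariances listed in \cite[Section 3.1]{CM},
\[
Y(x)=\Big(f,\ \sqrt{\tfrac2\lambda}\,f_1,\ \sqrt{\tfrac2\lambda}\,f_2,\ \sqrt{\tfrac{2}{\lambda(\lambda-2)}}\,(f_{11}-f_{22}),\ \sqrt{\tfrac8{\lambda(\lambda-2)}}\,f_{12}\Big)(x)
\]
is a standard Gaussian vector in $\R^5$. Thus $Y(x)=K_x^*f$ for a linear isometry $K_x:\R^5\to V$. The variable $S=(Y_2^2+Y_3^2)/2$ is standard exponential and independent of $Y_1$. Put
\[
\rho(x,y)=\|K_x^*K_y\|_{\op}\le1,\qquad R_r=\sup_x\int\rho(x,y)^r\,d\nu(y),
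\]
and define $T_r:L^2(\nu;(\R^5)^{\otimes r})\to V^{\otimes r}$ by $T_r\xi=\int K_x^{\otimes r}\xi(x)\,d\nu(x)$.

\begin{lemma}\label{decay}
If $\theta$ is the distance between $x$ and $y$, then $\rho(x,y)\le C(\ell\sin\theta)^{-1/2}$. Consequently
\[
R_2\le C\ell^{-1},\qquad R_3\le C\ell^{-3/2},\qquad R_4\le C\ell^{-2}\log\ell,\qquad R_5\le C\ell^{-2}.
\]
Moreover $\|T_r\|_{\op}^2\le R_r$ for all $r$, and $\|T_1\|_{\op}^2=5/N$.
\end{lemma}

\begin{proof}
We may assume $s=\sin\theta\ge1/\ell$. In this range $|P_\ell^{(m)}(\cos\theta)|\le C\ell^{m-1/2}s^{-m-1/2}$ for $m\le4$ \cite[Theorem 7.32.2]{Sz}. An entry of $K_x^*K_y$ is $O(\ell^{-n})$ times a derivative of order $n\le4$ of $P_\ell(x\cdot y)$. This derivative is a sum of terms in which $P_\ell^{(m)}$, $m\le n$, multiplies $m$ derivatives of $x\cdot y$. At least $2m-n$ of these have order one, and so are $O(s)$. Each term is therefore $O((\ell s)^{-1/2}\ell^ms^{m-n})=O((\ell s)^{-1/2}\ell^n)$. Integrating in $\theta$ gives the bounds on $R_r$.

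The kernel of $T_r^*T_r$ has operator norm $\rho^r$, so Schur's test gives $\|T_r\|_{\op}^2\le R_r$. Finally, $T_1T_1^*=\int K_xK_x^*\,d\nu$ is symmetric, commutes with rotations and has trace $5$. Since $V$ is irreducible, it equals $(5/N)\mathrm{Id}$.
\end{proof}

\subsection{Morse theory}

Since $\nabla f(x)$ is non-degenerate, $f$ is almost surely a Morse function. For non-negative or integrable weights $\mathcal W$, the Kac--Rice formula \cite[Chapter 6]{AW} reads
\begin{equation}\label{KR}
\E\sum_{\nabla f(x)=0}\mathcal W(x,f)=\frac4\lambda\int\E\big[\,|\det\nabla^2f(x)|\,\mathcal W(x,f)\,\big|\,\nabla f(x)=0\big]\,d\nu(x),
\end{equation}
and here $\frac4\lambda\det\nabla^2f=\lambda\{Y_1^2-\frac{\lambda-2}{2\lambda}(Y_4^2+Y_5^2)\}$. In particular, a fixed level is almost surely a regular value. At every regular value, Morse theory \cite[Chapter 9]{AT} gives
\begin{equation}\label{morse}
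\chi_\ell(u)=\sum_{\nabla f(x)=0,\ f(x)\ge u}\operatorname{sgn}\det\nabla^2f(x).
\end{equation}

\subsection{Wiener Chaos}

We refer to \cite{NP} for the general facts below. For a symmetric tensor $k\in V^{\otimes q}$, let $I_q(k)$ be the element of the $q$-th chaos $\mathcal H_q$ whose part of top degree is $\langle k,f^{\otimes q}\rangle$. Then $\|I_q(k)\|_2^2=q!|k|^2$. We abbreviate $F[{\ge}5]=\sum_{q\ge5}F[q]$.

Let $\Xi$ be square integrable for the Gaussian measure on $\R^5$, with chaotic kernels $\xi_q$. Then $\Xi(Y(x))[q]=I_q(K_x^{\otimes q}\xi_q)$. This gives Arcones' inequality and, by the bound on $R_5$, a tail estimate:
\begin{equation}\label{arc}
\big|\E\big[\Xi[q](Y(x))\,\Xi[q](Y(y))\big]\big|\le\rho(x,y)^q\|\Xi[q]\|_2^2,\qquad
\Big\|\lambda\int\Xi[{\ge}5](Y)\,d\nu\Big\|_2\le C\ell\,\|\Xi\|_2 .
\end{equation}

Let $\mathcal P$ be the class of smooth functions on $V$ all of whose derivatives grow polynomially, and let $D$ be the gradient on $V$. For centred $A\in\mathcal P$, and $B$ of class $C^1$ with polynomially growing gradient, we have
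\begin{equation}\label{ibp}
\E[AB]=\E\,\Gamma(A,B),\qquad\text{where}\quad \Gamma(A,B)=\sum_{q\ge1}\frac1q\langle DA[q],DB\rangle .
\end{equation}
With $\otimes_r$ the contraction of $r$ indices and $\stimes_r$ its symmetrisation, the product formula yields
\begin{equation}\label{prod}
\langle DI_p(k),DI_q(k')\rangle=\sum_{r=1}^{p\wedge q}r\,r!\binom pr\binom qr I_{p+q-2r}(k\stimes_rk').
\end{equation}
Note that $|k\otimes_rk'|\le|k|\,\|k'\|_{(r)}$. Here $\|k'\|_{(r)}=\|k'\|_{(q-r)}$ is the operator norm of $k'$ as a map $V^{\otimes(q-r)}\to V^{\otimes r}$.

We call a tensor or a functional \emph{invariant} if it is fixed by $SO(3)$; the projections of $\chi_\ell(u)$ are invariant. If $k\in V^{\otimes q}$ is symmetric and invariant, irreducibility of $V$ gives
\begin{equation}\label{schur}
k\otimes_{q-1}k=\frac{|k|^2}{N}\,\mathrm{Id},\qquad \|k\|_{(1)}=\|k\|_{(q-1)}=\frac{|k|}{\sqrt N}.
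\end{equation}

\subsection{Overview of the Proof}

The rate (\ref{old}) is the relative $L^2$ size of the chaoses of order at least three, so it cannot be improved by treating them as an error term. We keep them inside Stein's method instead. The second and fourth chaoses are handled by exact computation. All the others together are shown to behave like an independent Gaussian variable, up to an error $\ell^{1-\delta}$. This error is negligible in each regime.

\section{The Projections into the Wiener Chaoses}\label{sec3}

\subsection{A formula without second derivatives}

Let $\gamma$ be Euler's constant.

\begin{lemma}\label{GB}
Let $\psi\in C_c^\infty(\R)$ and $\Psi(t)=\int_{-\infty}^t\psi$. For $y\in\R^5$ put $s=(y_2^2+y_3^2)/2$ and
\[
\Xi_\psi(y)=\frac2\lambda\Psi(y_1)+y_1\psi(y_1)(2+\gamma+\log s)-\psi'(y_1)\,s\,(\gamma+\log s).
\]
Then, almost surely, $\int_\R\chi_\ell(v)\psi(v)\,dv=\lambda\int\Xi_\psi(Y)\,d\nu$.
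\end{lemma}

\begin{proof}
At a regular value $v$, the Gauss--Bonnet theorem gives $2\pi\chi_\ell(v)=4\pi\nu(f\ge v)+\int_{\{f=v\}}k_g$. The geodesic curvature is $k_g=-\dv(\nabla f/|\nabla f|)$, so
\[
|\nabla f|\,k_g=\lambda f+\tfrac12\nabla f\cdot\nabla\log S,
\]
which is a bounded function. By the coarea formula,
\[
\int\chi_\ell(v)\psi(v)\,dv=\int\big\{2\Psi(f)+2\lambda f\psi(f)+\psi(f)\nabla f\cdot\nabla(\gamma+\log S)\big\}\,d\nu .
\]
Integrate the last term by parts outside discs of radius $r$ around the finitely many critical points. These points are non-degenerate, so the boundary terms are $O(r^2|\log r|)$. Now let $r\to0$ and use $\dv(\psi(f)\nabla f)=\lambda\{S\psi'(f)-f\psi(f)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} a)]
The products $H_j(Y_1)L_k(S)$ lie in $\mathcal H_{j+2k}$ and have squared norm $j!$. They form an orthogonal basis of the square integrable functions of $(Y_1,S)$. Rodrigues' formula gives
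\[
\E[S^tL_k(S)]=\E[S^t]\,\frac{(-t)(1-t)\cdots(k-1-t)}{k!}.
\]
Differentiating at $t=0$ and at $t=1$, we find
\[
\E[(2+\gamma+\log S)L_k(S)]=\alpha_k,\qquad \E[S(\gamma+\log S)L_k(S)]=\beta_k .
\]
Also $\E[\psi'(Z)H_j(Z)]=\int\psi H_{j+1}\phi$ and $\E[\Psi(Z)H_q(Z)]=\int\psi H_{q-1}\phi$. By Lemma \ref{GB}, the two sides of (\ref{chaos}) therefore have the same integral against every $\psi$. Both sides are continuous from $\R$ to $L^2$, the left one by Proposition \ref{tail} below, whose proof does not use (\ref{chaos}). So they agree for every $u$.
\end{proof}

\subsection{Chaotic components of order at most four}

We have $h_{1,0}=0$, so the first chaos vanishes. Green's identity gives $\int H_j(f)S\,d\nu=\frac1{j+1}\int fH_{j+1}(f)\,d\nu$, that is, $h_{j,1}=-h_{j+2,0}/(j+1)$. Hence (\ref{chaos}) becomes
\begin{align}
U_2:=\chi_\ell(u)[2]&=a\,(|f|^2-N)=I_2(a\,\mathrm{Id}),\qquad a=\frac{u\phi(u)}{2N}\{\lambda H_2(u)+2\},\label{U2}\\
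U_3:=\chi_\ell(u)[3]&=\frac{\phi(u)}6\big\{\lambda(u^4-3u^2+3)+2H_2(u)\big\}\,h_{3,0},\label{U3}\\
U_4:=\chi_\ell(u)[4]&=\frac{u\phi(u)}{24}\Big\{\big[\lambda(H_4(u)+8)+2(u^2-3)\big]h_{4,0}-24\lambda\,h_{0,2}\Big\}.\label{U4}
\end{align}

By Adams' formula \cite[Chapter XV]{WW}, the integral $\frac12\int_{-1}^1P_\ell^2P_n$ vanishes unless $n=2j$ with $0\le j\le\ell$. In that case it equals
\begin{equation}\label{w}
w_j=\frac{b_j^2\,b_{\ell-j}}{(2\ell+2j+1)\,b_{\ell+j}}
=\frac{1+O\big(\frac1{j+1}+\frac1{\ell-j+1}\big)}{2\pi(j+1)\sqrt{(\ell-j+1)(\ell+j+1)}},
\end{equation}
where the second form comes from Stirling's formula. So $h_{3,0}=0$ for odd $\ell$, while $\Var[h_{3,0}]=6w_{\ell/2}\sim4\sqrt3/(\pi\ell^2)$ for even $\ell$. Since $u^4-3u^2+3\ge3/4$,
\begin{equation}\label{third}
\|U_3\|_2\le C\ell\ \text{ for all }\ell,\qquad \|U_3\|_2\ge c\ell\ \text{ for large even }\ell .
\end{equation}

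Write $U_4=I_4(g)$. We regard $g$ as a symmetric operator on the space $\mathrm{Sym}^2V$ of symmetric $2$-tensors. It can be diagonalised exactly.

\begin{proposition}\label{spec}
The eigenvalues of $g$ are $\mu_0,\dots,\mu_\ell$, where $\mu_j$ has multiplicity $4j+1$ and, with $t_j=\lambda_{2j}/(4\lambda)$,
\[
\mu_j=\frac{u\phi(u)}{24}\,w_j\,\{\lambda d_j+2(u^2-3)\},\qquad d_j=H_4(u)+32t_j(1-t_j)-\frac{4\lambda_{2j}}{\lambda_{2j}-2}.
\]
The eigenvector for $\mu_0$ is $\mathrm{Id}$. Moreover $\|g\|_{(2)}\le C|u|\ell$, $\tr g^4\le C\ell^4$, and
\begin{align}
\|U_4\|_2^2&=u^2\phi(u)^2\Big\{\frac{(H_4(u)-4)^2}{16\pi^2}\,\ell^2\log\ell+O(\ell^2)\Big\},\label{tr2}\\
\tr g^3&=-u\Big(\frac{\phi(1)\,\ell}{24}\Big)^3\Sigma+O(\ell^{5/2})\qquad\text{if }u=\pm1.\label{tr3}
\end{align}
\end{proposition}

\subsection{The remaining chaotic components}

\begin{proposition}\label{tail}
The map $u\mapsto\chi_\ell(u)$ is continuous from $\R$ to $L^2$. For all real $u,v$,
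\[
\|\chi_\ell(u)[{\ge}5]\|_2\le C\ell,\qquad\|(\chi_\ell(u)-\chi_\ell(v))[{\ge}5]\|_2\le C\ell\,|u-v|^{1/4}.
\]
\end{proposition}

\begin{proposition}\label{gauss}
There is a centred $G\in\mathcal P$, depending on $u$ and $\ell$, such that

a) $U_3+\chi_\ell(u)[{\ge}5]=G+O_2(\ell^{1-\delta})$;

b) $\Gamma(G,G)=\|G\|_2^2+O_2(\ell^{2-\delta})$;

c) $\|\Gamma(X,G)\|_2+\|\Gamma(G,X)\|_2\le C\ell^{1-\delta}\|X\|_2$ for every invariant $X\in\mathcal H_2\oplus\mathcal H_4$.

\noindent In addition, for fixed $u$, the sequence $\ell^{-1}\|\chi_\ell(u)[{\ge}5]\|_2$ converges along even $\ell$.
\end{proposition}

These three Propositions are proved in Appendices A, B and C respectively.

\section{Variance and Quantitative Central Limit Theorems}\label{sec4}

Write $\sigma=\sigma_\ell(u)$ and $U=U_2+U_4$.

\begin{proof}[Proof of Theorem \ref{thm1} b) and c)]
From $\|U_2\|_2^2=2Na^2$ and (\ref{tr2}),
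\begin{equation}\label{varU}
\|U\|_2^2=u^2\phi(u)^2\Big\{\frac{H_2(u)^2}4\ell^3+\frac{(H_4(u)-4)^2}{16\pi^2}\ell^2\log\ell+O(\ell^2)\Big\}.
\end{equation}
The other chaoses contribute $O(\ell^2)$, by (\ref{third}) and Proposition \ref{tail}. This proves (\ref{var}).

Let $u=0$, so that $U=0$. Along even $\ell$, formula (\ref{U3}) gives $\ell^{-2}\|U_3\|_2^2\to\sqrt3/(2\pi^2)$, and the last assertion of Proposition \ref{gauss} takes care of the tail. For odd $\ell$, the antipodal map exchanges $\{f\ge0\}$ and $\{f\le0\}$. These two sets cover $\Sp$ and almost surely meet in a disjoint union of circles. Additivity then gives $2\chi_\ell(0)=\chi(\Sp)=2$.
\end{proof}

The next Lemma is an iterated form of the Malliavin--Stein bound; compare \cite{NPex}.

\begin{lemma}\label{edge}
Let $W,A,B\in\mathcal P$ be centred, and let $\kappa\in\R$. Then $d_W(W,Z)\le\|\Gamma(W,W)-1\|_2$. Moreover, for an absolute constant $C$,
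\begin{align*}
\mathcal D(W;\kappa)\le C\Big\{&\|\Gamma(W,W)-1-A\|_2+\|\Gamma(A,W)-\tfrac\kappa2-B\|_2\\
&+(|\kappa|+\|B\|_2)\,\|\Gamma(W,W)-1\|_2+\|\Gamma(W,B)\|_2\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
We use the standard bounds \cite[Lemma 2.4]{CGS} for the solution $\omega$ of Stein's equation $\omega'(x)-x\omega(x)=h(x)-\E h(Z)$:
\[
\|\omega'\|_\infty\le\|h'\|_\infty,\qquad \|\omega''\|_\infty\le2\|h'\|_\infty,\qquad \|\omega\|_\infty+\|\omega'\|_\infty\le C\|h\|_\infty .
\]
By approximation we may take $h\in C^1$ with $|h'|\le1$. By (\ref{ibp}),
\[
\E h(W)-\E h(Z)=\E[\omega'(W)(1-\Gamma(W,W))],\qquad \E[A\,\omega'(W)]=\E[\omega''(W)\Gamma(A,W)].
\]
The first identity gives the bound on $d_W$. Put $B'=\kappa/2+B$. The two identities together show that $\E h(W)-\E h(Z)=-\E[B'\omega''(W)]$, up to the first two error terms.

Let $\zeta$ solve Stein's equation for the bounded continuous function $\omega''$. Applying (\ref{ibp}) to $\E[W\cdot B'\zeta(W)]$, we obtain
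\[
\E[B'\omega''(W)]-\tfrac\kappa2\,\E\omega''(Z)=\E[B'\zeta'(W)(1-\Gamma(W,W))]-\E[\zeta(W)\Gamma(W,B)].
\]
The right side is bounded by the last two error terms. Finally, Gaussian integration by parts gives $\E[H_3(Z)h(Z)]=-3\,\E\omega''(Z)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Constants may now depend on the fixed level $u$, or on $J$. The polynomials $H_2$ and $H_4-4$ have no common zero. So (\ref{varU}) and (\ref{third}) show that, in all the cases considered and for large $\ell$,
\begin{equation}\label{low}
\sigma\ge c\,\ell\,\big(1+|u|\sqrt{\log\ell}\,\big).
\end{equation}
Set $W=(U+G)/\sigma$. By Proposition \ref{gauss} a), $\sigma^2=\|U\|_2^2+\|G\|_2^2+O(\ell^{2-\delta})$. Together with parts b) and c), this gives
\begin{equation}\label{red}
\widetilde\chi_\ell(u)=W+O_2\Big(\frac{\ell^{1-\delta}}\sigma\Big),\qquad
\Gamma(W,W)=1+\frac{\Gamma(U,U)-\|U\|_2^2}{\sigma^2}+O_2\Big(\frac{\ell^{1-\delta}}\sigma\Big).
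\end{equation}

\emph{Step 1: computation of $\Gamma(U,U)$.} By (\ref{prod}) and $g(\mathrm{Id})=\mu_0\mathrm{Id}$,
\begin{equation}\label{22}
\Gamma(U_2,U_2)=\|U_2\|_2^2+2aU_2,\qquad \langle DU_2,DU_4\rangle=8aU_4+24\mu_0U_2 .
\end{equation}
For a symmetric $4$-tensor $k$, the terms $r=1,3$ of (\ref{prod}) are controlled by (\ref{schur}), and so
\begin{equation}\label{44}
\Gamma(I_4(k),U_4)=24\langle k,g\rangle+36\,I_4(k\stimes_2g)+O_2\big(|k||g|N^{-1/2}\big).
\end{equation}
Put $k_1=36\,g\stimes_2g$ and $\tau=2a+18\mu_0$. The two cross terms in $\Gamma(U,U)$ have total weight $\frac12+\frac14$, hence
\begin{equation}\label{UU}
\Gamma(U,U)-\|U\|_2^2=\tau U_2+6aU_4+I_4(k_1)+O_2\big(|g|^2N^{-1/2}\big).
\end{equation}
From (\ref{U2}) and Proposition \ref{spec}, with $w_0=1/N$ and $d_0=H_4(u)$,
\begin{equation}\label{tau}
\tau=\frac{\ell\,u\phi(u)}8\,(3u^4-14u^2+5)+O(1).
\end{equation}
The same formulas show that $|a|$, $|\mu_0|$, $|\tau|$ and $|g|N^{-1/2}$ are all $O(|u|\ell)$, and that $|k_1|\le C\min(\ell^2,|u|\ell|g|)$.

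\emph{Step 2: the level zero and the uniform bound.} By these estimates, (\ref{UU}) is $O_2(|u|\ell\sigma)$. Therefore (\ref{red}) and Lemma \ref{edge} give
\begin{equation}\label{unif}
d_W(\widetilde\chi_\ell(u),Z)+\|\Gamma(W,W)-1\|_2\le C\,\frac{|u|\ell+\ell^{1-\delta}}{\sigma}.
\end{equation}
With (\ref{low}), this proves Theorem \ref{thm2} c) and the upper bound in Theorem \ref{thm3}.

\emph{Step 3: generic levels and the level $u_\ell$.} We apply Lemma \ref{edge} with
\[
A=\frac{\tau U_2}{\sigma^2},\qquad B=0,\qquad \kappa=\frac{2\tau\|U_2\|_2^2}{\sigma^3}=O(\ell/\sigma).
\]
We have $|a|\le\sigma N^{-1/2}$ and $|g|\le C\min(\sigma,\ell\sqrt{\log\ell})$. So (\ref{UU}) equals $\tau U_2+O_2(\ell^2+\ell^{1-\delta}\sigma)$. By (\ref{22}) and Proposition \ref{gauss} c), $\Gamma(U_2,U+G)=\|U_2\|_2^2+O_2(\ell\sigma)$, and hence $\Gamma(A,W)=\kappa/2+O_2(\ell^2/\sigma^2)$. Using also (\ref{red}) and (\ref{unif}), we obtain
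\[
\mathcal D(\widetilde\chi_\ell(u);\kappa)\le C\big(\ell^{1-\delta}/\sigma+\ell^2/\sigma^2\big).
\]
For fixed $u\notin\{0,\pm1\}$, both $\sigma$ and $\|U_2\|_2$ equal $\frac12|u^3-u|\phi(u)\ell^{3/2}(1+O(\log\ell/\ell))$. Then (\ref{tau}) and (\ref{DW}) give Theorem \ref{thm2} a).

For $u=u_\ell$, both $\sigma$ and $\|U_2\|_2$ have exact order $\ell\sqrt{\log\ell}$, and $\tau\sim-\frac34\phi(1)\ell$. Thus $|\kappa|$ has exact order $(\log\ell)^{-1/2}$, whereas $\mathcal D=O(1/\log\ell)$. By (\ref{DW}), this completes the proof of Theorem \ref{thm3}.

\emph{Step 4: the levels $\pm1$.} Here $\|U_2\|_2=O(\ell^{-1/2})$, so (\ref{red}) remains true if we redefine $U=U_4$ and $W=(U_4+G)/\sigma$. Let $k$ be symmetric and invariant. By (\ref{44}) and Proposition \ref{gauss} c), both $\sigma\Gamma(I_4(k),W)$ and $\sigma\Gamma(W,I_4(k))$ equal
\[
24\langle k,g\rangle+36\,I_4(k\stimes_2g)+O_2(\ell^{1-\delta}|k|).
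\]
Define invariant tensors $k_{n+1}=36\,k_n\stimes_2g$ for $n=1,2$. Since $|k_1|\le C\ell^2$ and $\|g\|_{(2)}\le C\ell$, we have $|k_2|\le C\ell^3$ and $|k_3|\le C\ell^4$. By symmetry of $g$ and $k_1$,
\[
\langle k_1,g\rangle=36\tr g^3,\qquad \langle k_2,g\rangle=36\tr(k_1g^2)=|k_1|^2 .
\]
Take $A=I_4(k_1)/\sigma^2$, $B=I_4(k_2)/\sigma^3$ and $\kappa=1728\tr g^3/\sigma^3$. The first two error terms in Lemma \ref{edge} are $O(\ell^{-\delta})$, the third is $O((\ell/\sigma)^5)$, and the fourth is $O((\ell/\sigma)^4)$. By (\ref{var}),
\[
\sigma=\frac{3\phi(1)}{2\pi}\,\ell\sqrt{\log\ell}\,\big(1+O(1/\log\ell)\big).
\]
Hence $\mathcal D(W;\kappa)=O((\log\ell)^{-2})$. Finally, (\ref{tr3}) gives $\kappa=-u\frac{\pi^3\Sigma}{27}(\log\ell)^{-3/2}+O((\log\ell)^{-5/2})$, and Theorem \ref{thm2} b) follows from (\ref{DW}).
\end{proof}

\section{Appendix A: Proof of Proposition \ref{spec}}

\emph{The eigenspaces.} For $A=\sum_ic_i\,v_i\otimes v_i\in\mathrm{Sym}^2V$, define a function and a tensor field on $\Sp$ by
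\[
p_A=\sum_ic_iv_i^2,\qquad \Lambda_A=\frac1\lambda\sum_ic_i\,dv_i\otimes dv_i .
\]
The map $A\mapsto p_A$ is the adjoint of $Q:p\mapsto\int p(x)\,e_x\otimes e_x\,d\nu(x)$. The operator $Q^*Q$ has kernel $P_\ell(x\cdot y)^2$. By the Funk--Hecke formula, it acts on harmonics of degree $2j\le2\ell$ as multiplication by $w_j>0$. The images $E_j$ of these spaces under $Q$ are thus orthogonal and have dimension $4j+1$. They span $\mathrm{Sym}^2V$, because $\sum_{j\le\ell}(4j+1)=N(N+1)/2$.

The $E_j$ are pairwise inequivalent irreducible representations, so the invariant symmetric operator $g$ is scalar on each. Note that $E_0=\R\,\mathrm{Id}$. For $A\in E_j$, the function $p=p_A$ is a harmonic of degree $2j$, and $\int p^2d\nu=w_j|A|^2$.

\emph{The eigenvalues.} The parts of top degree of $h_{4,0}$ and $h_{0,2}$ are $\int f^4d\nu$ and $\frac12\int S^2d\nu$. By polarisation, the quadratic forms of their kernels at $A$ are, respectively,
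\[
\int p^2\,d\nu\qquad\text{and}\qquad\frac16\int\big\{(\tr\Lambda)^2+2|\Lambda|^2\big\}d\nu=\frac13\int\big\{(\tr\Lambda)^2+|\Lambda^\circ|^2\big\}d\nu,
\]
where $\Lambda=\Lambda_A$ and ${}^\circ$ denotes the trace-free part. For $v\in V$,
\[
\Delta(v^2)=2|dv|^2-2\lambda v^2,\qquad \dv(dv\otimes dv)^\circ=(\Delta v)\,dv=-\tfrac\lambda2\,d(v^2).
\]
Hence $\tr\Lambda=(1-2t_j)p$ and $\dv\Lambda^\circ=-\frac12dp$.

On the unit sphere $\dv\nabla^2p=d\Delta p+dp$, so $\dv(\nabla^2p)^\circ=-\frac12(\lambda_{2j}-2)\,dp$. A trace-free, divergence-free symmetric $2$-tensor on $\Sp$ is the real part of a holomorphic quadratic differential, and therefore vanishes. It follows that $\Lambda^\circ=(\nabla^2p)^\circ/(\lambda_{2j}-2)$. Integrating by parts,
\[
\int|\Lambda^\circ|^2d\nu=-\frac1{\lambda_{2j}-2}\int\langle\dv\Lambda^\circ,dp\rangle\,d\nu=\frac{\lambda_{2j}}{2(\lambda_{2j}-2)}\int p^2d\nu .
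\]
So the two kernels act on $E_j$ as $w_j$ and $\frac{w_j}3\{(1-2t_j)^2+\frac{\lambda_{2j}}{2(\lambda_{2j}-2)}\}$. Substituting in (\ref{U4}) gives the formula for $\mu_j$.

\emph{The traces.} We have $0\le t_j(1-t_j)\le Cj^2(\ell-j+1)\ell^{-3}$, and so
\[
d_j=H_4(u)-4+O\big((j+1)^{-2}+j^2(\ell-j+1)\ell^{-3}\big).
\]
By (\ref{w}),
\[
(4j+1)w_j^2=\frac{1+O(\frac1{j+1}+\frac1{\ell-j+1})}{\pi^2(j+1)(\ell-j+1)(\ell+j+1)} .
\]
By partial fractions, the main terms sum to $\frac{3\log\ell}{2\pi^2\ell^2}+O(\ell^{-2})$. Each error term in the last two displays contributes $O(\ell^{-2})$ to $\sum_j(4j+1)w_j^2d_j^2$. Since $\|U_4\|_2^2=24\sum_j(4j+1)\mu_j^2$, we obtain (\ref{tr2}).

Next, (\ref{w}) shows that
\[
|\mu_j|\le\frac{C|u|\ell}{j+1}\quad(j\le\ell/2),\qquad |\mu_j|\le C|u|\sqrt{\frac{\ell}{\ell-j+1}}\quad(j>\ell/2).
\]
This gives the bounds on $\|g\|_{(2)}=\max_j|\mu_j|$ and on $\tr g^4$. It also shows that the indices $j>\ell/2$ contribute $O(\ell^{5/2})$ to $\tr g^3$. For $j\le\ell/2$ we have $\lambda w_j=\frac\ell2b_j^2+O(1)$ and $\lambda w_jt_j=O(1)$. If $u=\pm1$, then $H_4(u)=-2$, and so
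\[
\mu_j=-u\,\frac{\phi(1)\,\ell}{24}\,b_j^2\,\frac{3\lambda_{2j}-2}{\lambda_{2j}-2}+O(1).
\]
Cubing, multiplying by $4j+1$ and summing over $j\le\ell/2$ gives the main term of (\ref{tr3}), with error $O(\ell^2\log\ell)$. \qed

\section{Appendix B: Proof of Proposition \ref{tail}}

\begin{lemma}\label{count}
The number $n$ of critical points of $f$ in a cap of radius $1/(2\ell)$ satisfies $\E n^3\le C$.
\end{lemma}

\begin{proof}
Let
\[
x(z)=\big(\cos\tfrac{z_1}\ell\cos\tfrac{z_2}\ell,\ \sin\tfrac{z_1}\ell\cos\tfrac{z_2}\ell,\ \sin\tfrac{z_2}\ell\big),\qquad \hat f(z)=f(x(z)).
\]
By isotropy, it is enough to count the critical points of $\hat f$ in the real disc $|z|\le1$.

The function $\hat f$ is entire on $\mathbb C^2$. Analytic continuation of the covariance gives $\E|\hat f(z)|^2=P_\ell(x(z)\cdot\overline{x(z)})$. For $|z_1|,|z_2|\le8$ we have $x\cdot\bar x=1+2|\mathrm{Im}\,x|^2=1+O(\ell^{-2})$. As $P_\ell(\cosh t)\le e^{\ell|t|}$, it follows that $\E|\hat f(z)|^2\le C$ there. By the mean value inequality, $M=2+\sup_{|z_1|,|z_2|\le6}|\hat f|$ satisfies $\E M^2\le C$. Let $p_d$ be the Taylor polynomial of $\hat f$ of degree $d$ at $0$. On the real disc $|z|\le2$, Cauchy's estimates give
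\[
\|\hat f\|_{C^3}\le CM,\qquad\|\hat f-p_d\|_{C^2}\le CM2^{-d}.
\]

Let $\eta$ be the minimum of $1$ and of the singular values of $\nabla^2\hat f$ at the critical points in $|z|\le1$. If $\eta<t<1$, then $f$ has a critical point, in a fixed set of measure $O(\ell^{-2})$, at which $|\det\nabla^2f|\le Ct\ell^2|\nabla^2f|$. Hence (\ref{KR}) gives $\mathbb P(\eta<t)\le Ct$.

Put $r=c\eta/M$ with $c$ small. Let $z_0$ be a critical point in the unit disc, with Hessian $H$. On the disc of radius $3r$ about $z_0$ we have $\|\nabla^2\hat f-H\|_{\op}\le\eta/4$, so $\nabla\hat f$ is injective there. Thus the closed discs of radius $r$ about these critical points are disjoint.

Choose $d\le C\log(M/\eta)$ so that the gradient and Hessian of $\hat f-p_d$ have norm at most $\eta r/4$ on $|z|\le2$. The map $z\mapsto z-H^{-1}\nabla p_d(z)$ is $\frac12$-Lipschitz on the disc $|z-z_0|\le r$, and it moves $z_0$ by at most $r/4$. Its fixed point is a non-degenerate zero of $\nabla p_d$. By B\'ezout's theorem there are at most $d^2$ such zeros. Hence $n\le C\log^2(M/\eta)$, and this bound has uniformly bounded moments of every order.
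\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Partition $\Sp$ into the $O(\ell^2)$ Voronoi cells of a maximal $\frac1{2\ell}$-separated set. Let $J$ be an interval, possibly unbounded, and let $m$ be the minimum of $1$ and its length. For a cell $B$, let $n_B$ be the number of critical points in $B$ with value in $J$. Let $X_B$ be the sum of $\operatorname{sgn}\det\nabla^2f$ over these points. By (\ref{KR}), $\E n_B\le Cm$. Lemma \ref{count} then gives
\begin{equation}\label{cell}
\E X_B^2\le(\E n_B)^{1/2}(\E n_B^3)^{1/2}\le Cm^{1/2}.
\end{equation}
In view of (\ref{morse}), this proves the continuity. Both inequalities will follow once we show that $\|\sum_BX_B[{\ge}5]\|_2^2\le C\ell^2m^{1/2}$.

Put $\Upsilon(y)=\{y_1^2-\frac{\lambda-2}{2\lambda}(y_4^2+y_5^2)\}\mathbf 1_J(y_1)$, so that $\|\Upsilon\|_2^2\le Cm$. For $F\in\mathcal H_q$, formula (\ref{KR}) gives
\[
\E[X_BF]=\lambda\int_B\E\big[\Upsilon(Y(x))\,F\ \big|\ Y_2(x)=Y_3(x)=0\big]\,d\nu(x).
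\]
The function $y\mapsto\E[F\,|\,Y(x)=y]$ lies in the $q$-th chaos of $\R^5$. Expand it in the orthonormal Hermite basis $\widehat H_n$, $n\in\mathbb N^5$, and let $\widehat\Upsilon$ denote the coefficients of $\Upsilon$ in that basis. We find $X_B[q]=\lambda\int_B\Upsilon_q(Y)\,d\nu$, where
\[
\Upsilon_q=\sum_{n_1+\dots+n_5=q}\frac{H_{n_2}(0)H_{n_3}(0)}{\sqrt{n_2!\,n_3!}}\ \widehat\Upsilon(n_1,0,0,n_4,n_5)\,\widehat H_n .
\]
Since $H_k(0)^2\le k!$, we have $\|\Upsilon_q\|_2^2\le C(q+1)m$.

Call two cells \emph{near} if $\rho>1/2$ somewhere on their product. By Lemma \ref{decay}, $\rho(x,y)>1/2$ forces $y$ to lie within $C/\ell$ of $x$ or of $-x$. So there are $O(\ell^2)$ near pairs. By (\ref{cell}) and the Cauchy--Schwarz inequality, they contribute at most $C\ell^2m^{1/2}$ to $\sum_{B,B'}\E\big[X_B[{\ge}5]\,X_{B'}[{\ge}5]\big]$. By (\ref{arc}), the other pairs contribute at most
\[
C\lambda^2m\sum_{q\ge5}(q+1)\iint_{\rho\le1/2}\rho^q\,d\nu\,d\nu\le C\lambda^2mR_5\le C\ell^2m.\qedhere
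\]
\end{proof}

\section{Appendix C: Proof of Proposition \ref{gauss}}

\subsection{Smoothing}

Fix a smooth probability density $\psi_0$ supported in $[-1,1]$. For $0<\varepsilon<1$, let $\psi(v)=\varepsilon^{-1}\psi_0((v-u)/\varepsilon)$. Let $\Xi$ be obtained from the function $\Xi_\psi$ of Lemma \ref{GB} by replacing $\log s$ with $\log(s+\varepsilon^5)$. Set
\[
G_\varepsilon=\lambda\int\Xi[{\ge}5](Y)\,d\nu\in\mathcal P .
\]
We have $|\Xi-\Xi_\psi|\le C\varepsilon^{-2}(1+s)\log(1+\varepsilon^5/s)$, and $\int_0^\infty\log^2(1+\varepsilon^5/s)\,ds=C\varepsilon^5$. Hence $\|\Xi-\Xi_\psi\|_2\le C\varepsilon^{1/2}$. Proposition \ref{tail}, Lemma \ref{GB} and (\ref{arc}) now give
\begin{equation}\label{approx}
\|\chi_\ell(u)[{\ge}5]-G_\varepsilon\|_2\le C\ell\,\varepsilon^{1/4}.
\end{equation}
The $y$-derivatives of order $k\ge1$ of $\log(s+\varepsilon^5)$ are $O(\varepsilon^{-5k/2})$, and $\psi^{(k)}=O(\varepsilon^{-k-1})$. Therefore
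\begin{equation}\label{deriv}
|\nabla^k\Xi(y)|\le C\,\Theta\,(1+|y|)^3\quad\text{for }0\le k\le5,\qquad\text{where }\Theta=\varepsilon^{-15}.
\end{equation}

We first prove the last assertion of the Proposition. By (\ref{approx}), it suffices to show that $\ell^{-2}\|G_\varepsilon\|_2^2$ converges along even $\ell$ for each fixed $\varepsilon$. For even $\ell$, the functions $f$ and $S$ are even on $\Sp$. So, with $x,y$ at distance $t/\ell$,
\[
\ell^{-2}\|G_\varepsilon\|_2^2=\frac{\lambda^2}{\ell^4}\int_0^{\pi\ell/2}\E\big[\Xi[{\ge}5](Y(x))\,\Xi[{\ge}5](Y(y))\big]\,\ell\sin(t/\ell)\,dt .
\]
The Mehler--Heine formula \cite[Theorem 8.1.1]{Sz} states that $P_\ell(\cos(t/\ell))\to J_0(t)$ locally uniformly in $\mathbb C$. Hence, in frames adapted to the geodesic from $x$ to $y$, the joint covariance of $(Y_1,Y_2,Y_3)$ at the two points converges. Also, $\Xi$ depends on $\ell$ only through the term $2\Psi/\lambda$, which tends to zero. Thus the integrand converges pointwise. By (\ref{arc}) it is $O(t\min(1,t^{-5/2}))$, and dominated convergence applies.

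From now on we take
\[
\varepsilon=\ell^{-1/125},\qquad \Theta=\ell^{3/25},\qquad G=U_3+G_\varepsilon .
\]
Part a) is then (\ref{approx}). We write $U_3=I_3(g_3)$, and recall that $|g_3|\le C\ell$.

\subsection{The Hessian}

The main estimate is
\begin{equation}\label{hess}
\E\|D^2G\|_{\op}^4\le C\,\Theta^4\ell^3\log^2\ell .
\end{equation}
We use the Schatten norm $\|A\|_{\mathfrak S}=(\tr(AA^*)^2)^{1/4}$, which dominates the operator norm. For $F\in\mathcal P$, let $m_{r,s}(F)=\E\|D^{r+s}F\|_{\mathfrak S}^4$, where $D^{r+s}F$ is viewed as a map $V^{\otimes s}\to V^{\otimes r}$. Clearly $m_{r,s}=m_{s,r}$.

\begin{lemma}\label{iter}
If $\E D^{r+s}F=0$, then $m_{r,s}(F)\le C\{m_{r+1,s}(F)+m_{r,s+1}(F)\}$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $A=D^{r+s}F$, and let $A_i$ be its partial derivatives in an orthonormal basis of $V$. Let the $Z_i$ be independent standard Gaussian variables, independent of $f$. Pisier's inequality \cite[Theorem 2.2]{Pi} states that, for any norm,
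\[
\E\|A-\E A\|^4\le(\pi/2)^4\,\E\Big\|\sum_iZ_iA_i\Big\|^4 .
\]
Conditionally on $f$, Wick's formula gives
\[
\E_Z\Big\|\sum_iZ_iA_i\Big\|_{\mathfrak S}^4=\Big|\sum_iA_iA_i^*\Big|^2+\Big|\sum_iA_i^*A_i\Big|^2+\sum_{i,j}\tr(A_iA_j^*A_iA_j^*).
\]
The last sum is at most $\sum_{i,j}|A_iA_j^*|^2=|\sum_iA_i^*A_i|^2$. The expectations of the first two terms are $m_{r,s+1}(F)$ and $m_{r+1,s}(F)$.
\end{proof}

For the third chaos, Lemma \ref{iter} and (\ref{schur}) give $m_{1,1}(U_3)\le C|g_3|^4/N\le C\ell^3$. Since $\E D^kG_\varepsilon=0$ for $k\le4$, three applications of the Lemma give
\[
m_{1,1}(G_\varepsilon)\le C\{m_{4,1}(G_\varepsilon)+m_{3,2}(G_\varepsilon)\}.
\]
Let $r+s=5$. The difference $\Xi-\Xi[{\ge}5]$ is a polynomial of degree at most four. So $D^5G_\varepsilon=\lambda T_r\mathcal MT_s^*$, where $\mathcal M$ is pointwise multiplication by the $5^r\times5^s$ matrix $\mathcal M(x)=\nabla^5\Xi(Y(x))$. Now
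\[
\|\mathcal MT_s^*\|_{\mathfrak S}^4=|\mathcal MT_s^*T_s\mathcal M^*|^2\le\iint|\mathcal M(x)|^2|\mathcal M(y)|^2\rho(x,y)^{2s}\,d\nu\,d\nu .
\]
By (\ref{deriv}) and Lemma \ref{decay}, it follows that $m_{r,s}(G_\varepsilon)\le C\Theta^4\lambda^4R_r^2R_{2s}$. This is $O(\Theta^4\ell^3\log^2\ell)$ for $(r,s)=(4,1)$, and $O(\Theta^4\ell^3\log\ell)$ for $(r,s)=(3,2)$. This proves (\ref{hess}).

\subsection{End of the proof}

\emph{Part b).} By (\ref{arc}) and (\ref{deriv}),
\[
\E|DG|^2=\sum_qq\|G[q]\|_2^2\le C\ell^2(1+\|\nabla\Xi\|_2^2)\le C\Theta^2\ell^2 .
\]
The Gaussian Poincar\'e inequality gives $\Var[|DG|^2]\le4(\E\|D^2G\|_{\op}^4)^{1/2}(\E|DG|^4)^{1/2}$. With (\ref{hess}), this implies $\E|DG|^4\le C\Theta^4\ell^4$. The second-order Poincar\'e inequality \cite{Ch,NPR} then yields
\[
\big\|\Gamma(G,G)-\|G\|_2^2\big\|_2\le C\,(\E\|D^2G\|_{\op}^4)^{1/4}(\E|DG|^4)^{1/4}\le C\,\Theta^2\ell^{7/4}\sqrt{\log\ell}.
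\]
The right side equals $C\ell^{1.99}\sqrt{\log\ell}$, which is $O(\ell^{2-\delta})$.

\emph{Part c).} We may take $X=I_p(k)$, with $p\in\{2,4\}$ and $k$ invariant. Apply (\ref{prod}) first to $X$ and $U_3$. For $r=1,2$, (\ref{schur}) gives $|k\otimes_rg_3|\le C\sqrt\ell\,|k|$. For $r=3$ and $p=4$, the contraction is an invariant vector of $V$, and so it is zero. Thus $U_3$ contributes $O_2(\sqrt\ell\,|k|)$.

For $q\ge5$, the kernel of $G[q]$ is $g_q=\lambda\int K_x^{\otimes q}\xi_q\,d\nu$, where $q!|\xi_q|^2=\|\Xi[q]\|_2^2$. Let $1\le r\le p$. As an operator, $g_q=\lambda T_r\xi_qT_{q-r}^*$. Both $r$ and $q-r$ are at least $1$, and one of them is at least $3$. Since $R_n$ decreases in $n$, Lemma \ref{decay} gives, uniformly in $q$,
\[
\|g_q\|_{(r)}\le C\lambda\,\ell^{-1/2}\ell^{-3/4}|\xi_q|\le C\ell^{3/4}|\xi_q| .
\]
The $r$-th term of (\ref{prod}) therefore has $L^2$ norm at most
\[
Cq^r\sqrt{(q+p-2r)!}\ \ell^{3/4}|k||\xi_q|\le Cq^2\ell^{3/4}|k|\,\|\Xi[q]\|_2 .
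\]
For fixed $r$, these terms are orthogonal as $q$ varies. They enter $\Gamma(X,G)$ and $\Gamma(G,X)$ with weights $1/p$ and $1/q$, both at most $1$. Finally, $\sum_{q\ge5}q^4\|\Xi[q]\|_2^2\le C\|\nabla^4\Xi\|_2^2\le C\Theta^2$. Hence both quantities are $O_2(\Theta\ell^{3/4}|k|)$, which is $O_2(\ell^{1-\delta}\|X\|_2)$. \qed

\end{document}
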